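\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of optimal semiclassical spectral asymptotics for operators with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
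We give a short proof of Mikkelsen's optimal Weyl law and two-term asymptotics of Riesz means for admissible operators perturbed by a differential operator with non-smooth coefficients. One application of Duhamel's formula compares the trace of the propagator with its classical counterpart, and an imaginary translation in phase space makes the difference decay in time. We need no higher order parametrix, no expansion of the resolvent and no stationary phase. For the mean of order $\gamma\in[0,1]$, coefficients of class $C^s$ with any $s>1+\gamma$ suffice. We also weaken the non-critical condition, and correct a sign and the condition at infinity in the original statements.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P=-i\hbar\nabla$ and let $B(\hbar)$ be a symmetric semiclassical pseudo-differential operator. This paper concerns the Friedrichs extension $H(\hbar)$ in $L^2(\R^d)$ of the quadratic form
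\begin{equation}\label{form}
 \mathcal H[u]=\langle B(\hbar)u,u\rangle+\sum_{|\alpha|,|\beta|\le m}\langle a_{\alpha\beta}P^\beta u,P^\alpha u\rangle,\qquad u\in\cS(\R^d),
\end{equation}
whose coefficients $a_{\alpha\beta}(x)=\overline{a_{\beta\alpha}(x)}$ have limited smoothness. We are interested in $\Tr[(H(\hbar))_-^\gamma]$ for $0\le\gamma\le1$ as $\hbar\to0$. Here $(t)_\pm=\max(0,\pm t)$ and $(t)_-^0=\boldsymbol 1_{(-\infty,0]}(t)$, so that $\gamma=0$ gives the counting function and $\gamma>0$ the Riesz means.

For smooth symbols, asymptotics with the optimal error $\cO(\hbar^{1+\gamma-d})$ are due to Helffer and Robert \cite{HR1,HR2}. Mikkelsen \cite{M} extended them to the forms \eqref{form}. His proof constructs the resolvent, the functional calculus and the short-time propagator of a rough operator to all orders in $\hbar$. We show that the first two terms of the Weyl product are the only ones that have to be computed.

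\subsection{Assumptions and main result}

We write $z=(x,p)\in\R^{2d}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\Op$ denotes semiclassical Weyl quantisation. A \emph{tempered weight} is a positive continuous function with $w(z)\le Cw(z')\langle z-z'\rangle^N$ for some $C,N$. The class $S(w)$ consists of the smooth functions all of whose derivatives are $\cO(w)$. If $s=k+\mu$ with $k$ an integer and $0<\mu\le1$, then $C^s$ means $C^{k,\mu}$.

Let $b_0$ and $b_1$ be the principal and subprincipal symbols of $B(\hbar)$. With $e_j$ the unit multi-indices, those of $H(\hbar)$ are
\begin{equation*}
 a_0=b_0+\sum_{\alpha,\beta}a_{\alpha\beta}(x)p^{\alpha+\beta},\qquad
 a_1=b_1+i\sum_{\alpha,\beta}\sum_{j=1}^d\frac{\beta_j-\alpha_j}{2}\,\partial_{x_j}a_{\alpha\beta}(x)\,p^{\alpha+\beta-e_j}.
\end{equation*}

\begin{assumption}\label{ass}
For some $\zeta>0$ the function $w=a_0+\zeta$ is a tempered weight with $w\ge1$, and the following hold.
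\begin{enumerate}[label=$(\roman*)$]
\item $B(\hbar)=\Op(b_0+\hbar b_1+\hbar^2b_2)+\hbar^2R$, with real $b_j\in S(w)$ and $R$ bounded and self-adjoint. Both $b_2$ and $R$ may depend on $\hbar$, with uniform bounds.
\item There are tempered weights $w_\alpha$ on $\R^d$, $|\alpha|\le m$, such that for all $(x,p)$
\begin{equation*}
 \norm{a_{\alpha\beta}}_{C^s(\{|y-x|<1\})}\le Cw_\alpha(x)w_\beta(x),\qquad
 w_\alpha(x)\prod_{j=1}^d\langle p_j\rangle^{\alpha_j}\le Cw(x,p)^{1/2}.
\end{equation*}
\end{enumerate}
\end{assumption}

\begin{thm}\label{main}
Let $\gamma\in[0,1]$ and let Assumption~\ref{ass} hold with $s>1+\gamma$. Suppose that $K=a_0^{-1}((-\infty,2\nu])$ is compact for some $\nu>0$, and that each point $(x,p)$ of $\Sigma=a_0^{-1}(\{0\})$ satisfies one of the conditions
\begin{enumerate}[label=$(\alph*)$]
\item $\nabla_pa_0(x,p)\ne0$;
\item $\nabla_xa_0(x,p)\neq0$, and the $a_{\alpha\beta}$ are smooth near $x$.
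\end{enumerate}
Then for small $\hbar$ the form \eqref{form} is closable and bounded below, and
\begin{equation}\label{mainest}
 \Big|\Tr[(H(\hbar))_-^\gamma]-\frac1{(2\pi\hbar)^d}\int_{\R^{2d}}\big[(a_0)_-^\gamma-\hbar\gamma a_1(a_0)_-^{\gamma-1}\big]\,dz\Big|\le C\hbar^{1+\gamma-d}.
\end{equation}
The second term in the integral is zero where $a_0\ge0$, and it is absent if $\gamma=0$.
\end{thm}

This single statement replaces Theorems 1.3, 1.5, 1.9 and 1.10 of \cite{M} (we use the arXiv numbering), the first two being the case $B=0$. The coefficients there are $C^{1,\mu}$ for $\gamma=0$, $C^2$ for $0<\gamma<1$ and $C^{2,\mu}$ for $\gamma=1$, so $s>1+\gamma$ in each case. The non-critical condition there is that $(a)$ holds on all of $\Sigma$. Three differences need comment.

\begin{remark}[The condition at infinity]\label{rem.inf}
In \cite[Assumption 1.2]{M} each coefficient is separately required to be of tempered variation. This is used to conclude, in Lemma 7.1 and Section 7.3 there, that the smoothed framing operators are admissible with their own shifted principal symbols as weights. That step overlooks possible cancellation between the terms of $a_0$. Appendix~\ref{app} shows that all four theorems can then fail, so a further condition at infinity is unavoidable.

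Assumption~\ref{ass} covers every operator to which the argument of \cite{M} applies. Indeed, suppose the lower framing operator is admissible in the above sense for one fixed smoothing length, and take it as $B(\hbar)$. What remains is a form whose coefficients are bounded in $C^s$. The framing constant being large, its principal symbol is comparable to $\langle p\rangle^{2m}$. So Assumption~\ref{ass} holds with $w_\alpha=1$, and this regrouping changes neither $a_0$ nor $a_1$.
\end{remark}

\begin{remark}[The non-critical condition]\label{rem.nc}
If $(a)$ holds on all of $\Sigma$, then $\{a_0\le0\}$ is empty. Otherwise, let $(x^*,p^*)$ maximise $x_1$ on this compact set. By continuity $a_0(x^*,\cdot)\ge0$, so $a_0$ and $\nabla_pa_0$ both vanish at $(x^*,p^*)$. For Schr\"odinger operators this degeneracy is noted in \cite{M2}. Under the non-critical condition of \cite{M} one may therefore shrink $\nu$ until $K=\emptyset$, and Proposition~\ref{framing} below, with $\chi=0$, already gives the result.

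We make no use of this shortcut. Alternative $(b)$ costs nothing in the proof and makes the theorem non-trivial. For example, it applies to $P\cdot G(x)P+V(x)$ with coefficients bounded in $C^s$, $G\ge c>0$ and $\liminf_{|x|\to\infty}V>0$, provided that near $\{V=0\}$ the coefficients are smooth and $\nabla V\ne0$. We do not claim that the smoothness in $(b)$ can be dropped.
\end{remark}

\begin{remark}[The sign]
In \cite{M} the second term of \eqref{mainest} has a plus sign. By Remark~\ref{rem.nc} the term vanishes under the hypotheses made there. In general the sign is minus, since adding $\hbar$ to $B(\hbar)$ must decrease the Riesz means.
\end{remark}

\subsection{Previous work}

Optimal Weyl laws for non-smooth coefficients go back to Zielinski \cite{Z1,Z2}, Ivrii \cite{I}, and Bronstein and Ivrii \cite{BI}. The last paper works on compact manifolds and needs only a logarithmic modulus of continuity for the first derivatives. From these papers and \cite{M} we take the idea of smoothing the coefficients on an $\hbar$-dependent scale and applying the min-max principle. Schr\"odinger operators in $d\ge3$ are treated without a non-critical condition in \cite{M2}, which builds on \cite{M}.

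The closest method is that of Dimassi and Sj\"ostrand \cite[Chapter 12]{DS}, which follows ideas of Ivrii and is also used in \cite{ADF,M}. There one passes to a globally microhyperbolic symbol and translates it almost analytically, in order to show that times longer than $\hbar^{1-\delta}$ are negligible. Shorter times are then handled by a complete expansion. The passage to a global model, the imaginary translation and the logarithmic weight in Lemma~\ref{local} belong to this circle of ideas. The differential inequality in Lemma~\ref{decay} is modelled on Jensen, Mourre and Perry \cite{JMP}. Lemma~\ref{sandwich} is a crude form of the one-sided approximation of Beurling and Selberg, see \cite{V}.

Our simplification is to translate the \emph{difference} between the quantum trace and the classical integral. This difference is translation invariant and holomorphic in the symbol, and it is already of size $\hbar^{1+\gamma}$ up to a power of the rescaled time. The translation removes that power, while Cauchy's estimate preserves the factor $\hbar^{1+\gamma}$. Thus all times and all $\gamma\in[0,1]$ are treated together. Beyond elementary operator theory, we quote only the textbook facts listed in Section~\ref{sec.calc}.

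\section{Preliminaries and notation}

Throughout, $\hbar$ is small, constants do not depend on it, and
\begin{equation}\label{eps}
 \varepsilon=\hbar^{(1+\gamma)/s}=\hbar^{1-\delta},\qquad\text{so that}\qquad
 \delta>0,\quad \varepsilon^s=\hbar^{1+\gamma},\quad \hbar^2\varepsilon^{-(2-s)_+}\le\hbar^{1+\gamma}.
\end{equation}
For operators, $\cO(\cdot)$ refers to the operator norm on $L^2(\R^d)$.

\subsection{Rough symbols}\label{sec.calc}

We use the following standard facts \cite[Chapters 7--9]{DS}, \cite[Chapter 4]{Zw}. In them $W,W'$ are tempered weights, and each bound involves finitely many seminorms.
\begin{enumerate}[label=(P\arabic*)]
\item $\Op(f)\Op(g)=\Op(f\#g)$, where
\[
f\#g=e^{\frac{\hbar}{2i}(\partial_p\cdot\partial_{x'}-\partial_x\cdot\partial_{p'})}f(z)g(z')\big|_{z'=z}.
\]
This product is bounded $S(W)\times S(W')\to S(WW')$, uniformly in $\hbar\in[0,1]$. It equals $fg+\frac\hbar{2i}\{f,g\}+\cO(\hbar^2)$, where $\{f,g\}=\partial_pf\cdot\partial_xg-\partial_xf\cdot\partial_pg$.
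\item If $f\in S(1)$, then $\Op(f)=\cO(1)$.
\item If $f\in S(W)$ and $|f|\ge cW$, then for small $\hbar$ the operator $\Op(f)$ has an inverse with symbol bounded in $S(1/W)$.
\item For $q$ in a bounded subset of $\cS(\R^{2d})$ we have $\norm{\Op(q)}_{\Tr}\le C\hbar^{-d}$, and $\Tr[\Op(q)\Op(f)]=(2\pi\hbar)^{-d}\int qf\,dz$ for $f\in S(1)$.
\item A real translation of the symbols conjugates their quantisations by one and the same unitary operator.
\end{enumerate}

For $\sigma\ge0$, let $\Gamma^\sigma(W)$ be the class of $\hbar$-dependent smooth functions with
\begin{equation*}
 |\partial_x^\alpha\partial_p^\beta f|\le C_{\alpha\beta}\,\varepsilon^{-(|\alpha|-\sigma)_+}W,
\end{equation*}
and put $\Gamma^\sigma=\Gamma^\sigma(1)$. These estimates are preserved by the product rule and the chain rule, because $(j-\sigma)_++(k-\sigma)_+\le(j+k-\sigma)_+$. As in \cite{M}, the dilation $x\mapsto\varepsilon x$ turns $\Gamma^0(W)$ into $S(W(\varepsilon x,p))$ and the semiclassical parameter into $\hbar/\varepsilon=\hbar^\delta$. The dilated weight is tempered with the same constants. Hence (P2), (P3) and the boundedness in (P1) hold with $\Gamma^0$ in place of $S$.

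\begin{lemma}\label{product}
Let $f_j\in\Gamma^0(W_j)$ for $1\le j\le n$. Put $f=f_1\#\cdots\#f_n$ and $W=W_1\cdots W_n$.
\begin{enumerate}[label=$(\roman*)$]
\item $f-f_1\cdots f_n$ lies in $\hbar^\delta\Gamma^0(W)$. It lies in $\hbar\Gamma^0(W)$ if all $f_j\in\Gamma^s(W_j)$.
\item If all $f_j\in\Gamma^s(W_j)$, then
\begin{equation*}
 f-f_1\cdots f_n-\frac\hbar{2i}\sum_{j<k}\{f_j,f_k\}\prod_{l\ne j,k}f_l\in\hbar^{1+\gamma}\Gamma^0(W).
\end{equation*}
\item If the supports of the $f_j$ have no common point, then $f\in\hbar^N\Gamma^0(W)$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\hbar$ by $\theta\hbar$ in the definition of $\#$, and apply Taylor's formula in $\theta\in[0,1]$. By (P1), the $N$th derivative in $\theta$ is $\hbar^N$ times a linear combination of products of the same kind, with $N$ derivatives in $x$ and $N$ in $p$ distributed over the factors. It is therefore bounded in $\hbar^N\varepsilon^{-N}\Gamma^0(W)$, and in $\hbar^N\varepsilon^{-(N-s)_+}\Gamma^0(W)$ if all $f_j\in\Gamma^s(W_j)$. Take $N=1$ for $(i)$, and $N=2$ together with \eqref{eps} for $(ii)$. In $(iii)$ all derivatives vanish at $\theta=0$.
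\end{proof}

In particular, if $f\in\Gamma^0$ and $f\ge1$, then
\begin{equation}\label{garding}
 \Op(f)=\tfrac45+\Op\big((f-\tfrac45)^{1/2}\big)^2+\cO(\hbar^\delta)\ge\tfrac34 .
\end{equation}

\subsection{Approximation of the quadratic form}

We frame $H=H(\hbar)$ by \emph{bounded} operators. After this step the behaviour at infinity plays no further role.

\begin{prop}\label{framing}
In the setting of Theorem~\ref{main} the form \eqref{form} is closable and bounded below. There are real symbols $a^\pm\in\Gamma^s$ with
\begin{equation}\label{frame}
 \Tr[(\Op(a^+))_-^\gamma]\le\Tr[(H)_-^\gamma]\le\Tr[(\Op(a^-))_-^\gamma]
\end{equation}
and with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item $a^\pm\ge\nu/2$ outside $K$.
\item On a fixed neighbourhood of $K$ we have $a^\pm=a_0+\hbar a_1+\cO(\hbar^{1+\gamma})$, and $\nabla a^\pm\to\nabla a_0$ uniformly.
\item For each $z_0\in\Sigma$ there is $v\in\R^{2d}$ such that $\partial_va_0(z_0)=2$ and all $\partial_v^ja^\pm$ satisfy the estimates of $\Gamma^s$ on a fixed neighbourhood of $z_0$.
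\end{enumerate}
\end{prop}

\begin{proof}
\emph{Smoothing.} Take a real $\omega\in C_0^\infty(\{|x|<1\})$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $a_{\alpha\beta}^\varepsilon=a_{\alpha\beta}*\varepsilon^{-d}\omega(\cdot/\varepsilon)$. By Taylor's formula,
\begin{equation*}
 |\partial^\kappa(a_{\alpha\beta}^\varepsilon-a_{\alpha\beta})|\le C\varepsilon^{s-|\kappa|}w_\alpha w_\beta\quad(|\kappa|\le1),\qquad
 |\partial^\kappa a_{\alpha\beta}^\varepsilon|\le C_\kappa\varepsilon^{-(|\kappa|-s)_+}w_\alpha w_\beta\quad(\text{all }\kappa).
\end{equation*}
Define the real symbol $h=b_0+\hbar b_1+\hbar^2b_2+\sum p^\alpha\#a_{\alpha\beta}^\varepsilon\#p^\beta$. Each triple product is a linear combination of the terms $\hbar^{|\kappa|}\partial^\kappa a^\varepsilon_{\alpha\beta}\,p^{\alpha+\beta-\kappa}$ with $\kappa\le\alpha+\beta$. The terms with $|\kappa|\le1$ are those of $a_0+\hbar a_1$, with smoothed coefficients. So Assumption~\ref{ass} and \eqref{eps} give
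\begin{equation}\label{h}
 h\in\Gamma^s(w),\qquad |h-a_0-\hbar a_1|\le C\hbar^{1+\gamma}w,\qquad |a_1|\le Cw,
\end{equation}
and $\nabla h\to\nabla a_0$ locally uniformly. Moreover,
\begin{equation}\label{formerr}
 |\mathcal H[u]-\langle\Op(h)u,u\rangle|\le C\hbar^{1+\gamma}\Big(\norm u^2+\sum_\alpha\norm{w_\alpha P^\alpha u}^2\Big).
\end{equation}
After convolving $w_\alpha$ with a non-negative bump function we may assume $w_\alpha\in S(w_\alpha)$. Then $w_\alpha P^\alpha$ has its symbol in $S(w^{1/2})$.

\emph{Lower bound.} Choose smooth real $\chi,\eta$ with $\chi^2+\eta^2=1$, where $\chi$ has compact support and equals $1$ near $K$. Outside $K$ we have $h-\nu\ge cw$ by \eqref{h}. Hence
\begin{equation*}
 h=a+e^2,\qquad a=\nu+\chi^2(h-\nu)\in\Gamma^s,\qquad e=\eta\sqrt{h-\nu}\in\Gamma^s(w^{1/2}).
\end{equation*}
Put $A=\Op(a)$ and $E=\Op(e)$. By Lemma~\ref{product}$(ii)$, $\Op(h)=A+E^2+\hbar^{1+\gamma}\Op(r)$ with $r\in\Gamma^0(w)$. Since $|e\pm i|\ge cw^{1/2}$, (P1)--(P3) show that $(E-i)^{-1}\Op(r)(E+i)^{-1}$ and $w_\alpha P^\alpha(E+i)^{-1}$ are $\cO(1)$. With \eqref{formerr} this yields
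\begin{equation*}
 \big|\mathcal H[u]-\langle Au,u\rangle-\norm{Eu}^2\big|\le C\hbar^{1+\gamma}(\norm{Eu}^2+\norm u^2).
\end{equation*}
As $E$ is symmetric, it follows that $\mathcal H$ is closable and bounded below, and that $H\ge A-C\hbar^{1+\gamma}$.

\emph{Upper bound.} The operator $X=\Op(\chi)$ maps $L^2$ into $\cS$. The brackets in Lemma~\ref{product}$(ii)$ cancel for $\chi\#(h-\nu)\#\chi$, so \eqref{formerr} gives
\begin{equation*}
 \mathcal H[Xu]-\nu\norm{Xu}^2\le\langle(A-\nu)u,u\rangle+C\hbar^{1+\gamma}\norm u^2.
\end{equation*}
Also $X^2\le X^2+\Op(\eta)^2\le1+C\hbar^{1+\gamma}$. Let $-\norm A\le t\le0$ and let $u\neq0$ be in the range of $\boldsymbol 1_{(-\infty,t]}(A)$. Then the right-hand side of the display is negative. Thus $Xu\ne0$ and $\mathcal H[Xu]\le(t+C\hbar^{1+\gamma})\norm{Xu}^2$.

\emph{Conclusion.} Put $a^\pm=a\pm C\hbar^{1+\gamma}$ with $C$ large. By the two bounds and the min-max principle, the counting function of $H$ at any $t\le0$ lies between those of $\Op(a^+)$ and $\Op(a^-)$. This is \eqref{frame} for $\gamma=0$, and integration against $\gamma|t|^{\gamma-1}dt$ gives it for $\gamma>0$. Properties $(i)$ and $(ii)$ hold because $a\ge\nu$ outside $K$ and $a=h$ near $K$. For $(iii)$, in case $(a)$ take $v$ with zero $x$-component, so that $\partial_v$ preserves $\Gamma^s$. In case $(b)$ every derivative of $h$ is uniformly bounded near $z_0$, so any $v$ with $\partial_va_0(z_0)=2$ will do.
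\end{proof}

\section{Properties of propagators}

We use the rescaled time $\tau=t/\hbar$. Let $f=\ell+r$, where $\ell$ is a fixed real affine function and $r\in\Gamma^s$ may be complex. Then $\Op(f)$ is a bounded perturbation of the self-adjoint operator $\Op(\ell)$, and we can define
\begin{equation*}
 D_\tau(f)=e^{i\tau\Op(f)}-\Op(e^{i\tau f}).
\end{equation*}

\begin{lemma}\label{duhamel}
Suppose that $\im f\ge\kappa$ and $\Op(\im f)\ge\kappa$ for some $\kappa\in\R$. Then
\begin{equation*}
 \norm{D_\tau(f)}\le C\hbar^{1+\gamma}\langle\tau\rangle^ke^{-\kappa\tau},\qquad\tau\ge0.
\end{equation*}
The integer $k$ depends only on $d$. The constant $C$ is independent of $\kappa$ and uniform for $r$ in bounded subsets of $\Gamma^s$.
\end{lemma}

\begin{proof}
Let $u_t=e^{itf}$ for $t\ge0$. By the chain rule, its $\Gamma^s$ seminorms of order $n$ are at most $C_n\langle t\rangle^ne^{-\kappa t}$. We have $\ell\#u_t=\ell u_t+\frac\hbar{2i}\{\ell,u_t\}$ exactly, and $\{f,u_t\}=0$. Therefore
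\begin{equation*}
 f\#u_t-fu_t=r\#u_t-ru_t-\tfrac\hbar{2i}\{r,u_t\}.
\end{equation*}
By Lemma~\ref{product}$(ii)$ and (P2), the quantisation of this symbol has norm at most $C\hbar^{1+\gamma}\langle t\rangle^{k-1}e^{-\kappa t}$ for some $k=k(d)$. Since $\norm{e^{it\Op(f)}}\le e^{-\kappa t}$, the claim follows from Duhamel's formula
\begin{equation*}
 D_\tau(f)=i\int_0^\tau e^{i(\tau-t)\Op(f)}\Op(f\#u_t-fu_t)\,dt.\qedhere
\end{equation*}
\end{proof}

The next lemma is the main step. For a symbol that increases in a fixed direction, it turns the growth $\langle\tau\rangle^k$ into decay without losing any power of $\hbar$.

\begin{lemma}\label{decay}
Let $f=\ell+r$ be real. Suppose that for some $v\in\R^{2d}$ we have $\partial_vf\ge1$ and $\partial_v^jr\in\Gamma^s$ for all $j\ge0$. Then for real $q$ in a bounded subset of $\cS(\R^{2d})$ and all $\tau\in\R$,
\begin{equation*}
 \Big|(2\pi\hbar)^d\Tr[\Op(q)e^{i\tau\Op(f)}]-\int qe^{i\tau f}dz\Big|\le C\hbar^{1+\gamma}\langle\tau\rangle^{-2}.
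\end{equation*}
\end{lemma}

\begin{proof}
By (P4), the quantity to be estimated is
\begin{equation*}
 \Phi(f,q)=(2\pi\hbar)^d\Tr[\Op(q)D_\tau(f)].
\end{equation*}
Complex conjugation and Lemma~\ref{duhamel} allow us to assume $\tau\ge1$. Let $N=k+2$, and replace translation by $iyv$ with its Taylor polynomial:
\begin{equation*}
 f_y=\sum_{j=0}^N\frac{(iy)^j}{j!}\partial_v^jf,\qquad q_y=\sum_{j=0}^N\frac{(iy)^j}{j!}\partial_v^jq.
\end{equation*}
With $\dot f=-(i\partial_v)^{N+1}f/N!\in\Gamma^s$ and $\dot q=-(i\partial_v)^{N+1}q/N!$ we have
\begin{equation}\label{CR}
 \partial_yf_y=i\partial_vf_y+y^N\dot f,\qquad \partial_yq_y=i\partial_vq_y+y^N\dot q.
\end{equation}
Now $\im f_y=y\partial_vf+\cO(y^3)$ in $\Gamma^0$. By \eqref{garding} there is thus a fixed $y_0>0$ such that, for $0\le y\le y_0$ and complex $|\xi|\le1/\tau$, Lemma~\ref{duhamel} applies to $f_y+\xi\dot f$ with $\kappa=y/2-C/\tau$. With (P4) we obtain
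\begin{equation}\label{Phi}
 |\Phi(f_y+\xi\dot f,q_y)|+|\Phi(f_y,\dot q)|\le C\hbar^{1+\gamma}\tau^ke^{-y\tau/2}.
\end{equation}

For fixed $\hbar$ and $\tau$, the bounded operator $D_\tau(\ell+r)$ is a holomorphic function of $r$ in the Banach algebra $C_b^n(\R^{2d})$, for $n$ large. This follows from (P2), the Dyson series and the exponential series. Hence $\Phi$ has a complex linear differential. By (P5), $\Phi$ does not change when both arguments are translated by the same real multiple of $v$. Its differential at $(f_y,q_y)$ therefore annihilates $(\partial_vf_y,\partial_vq_y)$, and so also $(i\partial_vf_y,i\partial_vq_y)$. By \eqref{CR},
\begin{equation*}
 \frac d{dy}\Phi(f_y,q_y)=y^N\Big(\partial_\xi\Phi(f_y+\xi\dot f,q_y)\big|_{\xi=0}+\Phi(f_y,\dot q)\Big).
\end{equation*}
We bound the right-hand side by \eqref{Phi} and Cauchy's estimate on $|\xi|=1/\tau$, and integrate over $[0,y_0]$. Using \eqref{Phi} once more at $y=y_0$, we get
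\begin{equation*}
 |\Phi(f,q)|\le C\hbar^{1+\gamma}\Big(\tau^ke^{-y_0\tau/2}+\tau^{k+1}\int_0^\infty y^Ne^{-y\tau/2}dy\Big)\le C\hbar^{1+\gamma}\tau^{-2}.\qedhere
\end{equation*}
\end{proof}

Our symbols increase only locally. Finite speed of propagation allows us to modify them elsewhere.

\begin{lemma}\label{local}
Let $a\in\Gamma^s$ and $f=\ell+r$ be real and equal on a fixed open set $\Omega$. Let $\chi\in C_0^\infty(\Omega)$. Then there is $T>0$ such that
\begin{equation*}
 \big(e^{i\tau\Op(a)}-e^{i\tau\Op(f)}\big)\Op(\chi)=\cO(\hbar^\infty)\qquad\text{uniformly for }|\tau|\le T/\hbar.
\end{equation*}
\end{lemma}

\begin{proof}
Choose real $\phi,\psi\in C_0^\infty(\Omega)$ with $\phi=1$ near $\supp\chi$ and $\psi=1$ near $\supp\phi$. Let $A,F,X,\Psi,G$ be the quantisations of $a,f,\chi,\psi,1-\phi$. Fix $M>0$ and put $\lambda=M\log(1/\hbar)$, so that $\norm{e^{tG}}\le\hbar^{-CM}$ for $|t|\le\lambda$. Lemma~\ref{product}$(i)$ gives $\norm{\ad_G^jA}\le C_j\hbar^{1+(j-1)\delta}$ for $j\ge1$. By Taylor's formula in $\lambda$,
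\begin{equation*}
 \norm{e^{\lambda G}Ae^{-\lambda G}-A}\le\sum_{j=1}^{n-1}C_j\lambda^j\hbar^{1+(j-1)\delta}+C_n\lambda^n\hbar^{1+(n-1)\delta-2CM}\le2C_1\lambda\hbar,
\end{equation*}
if $n$ is large and $\hbar$ is small, depending on $M$. Put $T=1/(4C_1)$, which does not depend on $M$. Then
\begin{equation*}
 \norm{e^{\lambda G}e^{i\tau A}e^{-\lambda G}}\le e^{2C_1\lambda\hbar|\tau|}\le\hbar^{-M/2},\qquad|\tau|\le T/\hbar.
\end{equation*}

Let $Q=\cO(1)$ be an operator with $Q(1-G)=\cO(\hbar^\infty)$. By Lemma~\ref{product}$(iii)$ we also have $GX=\cO(\hbar^\infty)$. The identity $e^{\lambda Y}-1=Y\int_0^\lambda e^{tY}dt$, with $Y=G$ and $Y=1-G$, gives
\begin{equation*}
 e^{\lambda G}X=X+\cO(\hbar^\infty),\qquad Qe^{-\lambda G}=\hbar^MQe^{\lambda(1-G)}=\cO(\hbar^M).
\end{equation*}
Multiplying the three estimates we get $Qe^{i\tau A}X=\cO(\hbar^{M/2})$, and $M$ is arbitrary.

This applies to $Q=1-\Psi$ and to
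\begin{equation*}
 Q=\Psi A-F\Psi=(\Psi-1)A+(A-F)+F(1-\Psi).
\end{equation*}
Indeed, both conditions on $Q$ follow from Lemma~\ref{product}, with the weight $\langle z\rangle$ for $f$ and $\langle z\rangle^{-1}$ for $\phi,\psi$. Hence
\begin{equation*}
 \Psi e^{i\tau A}X-e^{i\tau F}\Psi X=i\int_0^\tau e^{i(\tau-t)F}(\Psi A-F\Psi)e^{itA}X\,dt=\cO(\hbar^\infty),
\end{equation*}
and both factors $\Psi$ on the left can be removed with an error $\cO(\hbar^\infty)$.
\end{proof}

\section{Weyl law and Riesz means for the framing operators}

In this section $a$ is one of the symbols $a^\pm$ of Proposition~\ref{framing}, and $A=\Op(a)$. The spectrum of $A$ and the range of $a$ lie in a fixed interval $[-L,L]$. Let $g(t)$ be $(t)_-^\gamma$ times a real function in $C_0^\infty(\R)$ that equals $1$ on $[-L,L]$. Then
\begin{equation}\label{g}
 |g^{(j)}(t)|\le C_j|t|^{\gamma-j}\qquad\text{for }t\ne0,\ j\ge0.
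\end{equation}
We normalise the Fourier transform by $u(t)=\int\hat u(\tau)e^{i\tau t}d\tau$.

\begin{lemma}\label{sandwich}
For each $T>0$ there are continuous, uniformly bounded functions $g_\pm\in L^1(\R)$ with
\begin{equation*}
 g_-\le g\le g_+,\qquad\norm{g_+-g_-}_{L^1}\le C\hbar^{1+\gamma},\qquad\supp\hat g_\pm\subset[-T/\hbar,T/\hbar].
\end{equation*}
\end{lemma}

\begin{proof}
Take a real $\rho\in\cS(\R)$ with integral $1$, such that $\hat\rho$ is constant near $0$ and supported in $[-T/2,T/2]$. All moments of $\rho$ of positive order vanish. Put $g_\hbar(t)=\int g(t-\hbar y)\rho(y)\,dy$. We claim that
\begin{equation*}
 |g_\hbar(t)-g(t)|\le C\hbar^\gamma\langle t/\hbar\rangle^{-2}.
\end{equation*}
For $|t|\le\hbar$ both terms are $\cO(\hbar^\gamma)$. For $|t|>\hbar$, the value $g(t-\hbar y)$ differs from the second order Taylor polynomial of $g$ at $t$ by at most $C|\hbar y|^3|t|^{\gamma-3}$. This follows from \eqref{g}, by Taylor's formula if $|\hbar y|\le|t|/2$ and term by term otherwise. Integration against $\rho$ proves the claim, since $\gamma\le1$.

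The function $\varrho=\langle\cdot\rangle^{-2}*\rho^2$ is bounded and integrable, satisfies $\varrho\ge c\langle\cdot\rangle^{-2}$, and has $\supp\hat\varrho\subset[-T,T]$. So we can take $g_\pm=g_\hbar\pm C\hbar^\gamma\varrho(\cdot/\hbar)$.
\end{proof}

\begin{lemma}\label{localweyl}
Each $z_0\in\Sigma$ has a neighbourhood $\Omega$ such that, for real $\chi\in C_0^\infty(\Omega)$ and $X=\Op(\chi)$,
\begin{equation*}
 (2\pi\hbar)^d\Tr[Xg(A)X]=\int\chi^2g(a)\,dz+\cO(\hbar^{1+\gamma}).
\end{equation*}
\end{lemma}

\begin{proof}
Take $v$ from Proposition~\ref{framing}$(iii)$ and let $\ell(z)=\nabla a_0(z_0)\cdot(z-z_0)$. Let $\psi(z)=\psi_0((z-z_0)/\sigma)$, where $\psi_0\in C_0^\infty$ is real and equals $1$ near $0$. Since $a_0$ is $C^1$, we have $|\partial_v(\psi(a_0-\ell))|\le\frac12$ for small $\sigma>0$. Fix a small such $\sigma$ and put
\begin{equation*}
 f=\ell+\psi(a-\ell).
\end{equation*}
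By Proposition~\ref{framing}$(ii)$ and $(iii)$, $f$ satisfies the hypotheses of Lemma~\ref{decay} for small $\hbar$. It equals $a$ on a fixed neighbourhood $\Omega$ of $z_0$.

The real symbol $q=\chi\#\chi$ of $X^2$ equals $\chi^2+\cO(\hbar^2)$ in $\cS$. Lemmas~\ref{local} and~\ref{decay} give
\begin{equation*}
 \Big|(2\pi\hbar)^d\Tr[Xe^{i\tau A}X]-\int qe^{i\tau f}dz\Big|\le C\hbar^{1+\gamma}\langle\tau\rangle^{-2},\qquad|\tau|\le T/\hbar.
\end{equation*}
We integrate against $\hat g_\pm$, which are uniformly bounded, and obtain
\begin{equation*}
 (2\pi\hbar)^d\Tr[Xg_\pm(A)X]=\int\chi^2g_\pm(f)\,dz+\cO(\hbar^{1+\gamma}).
\end{equation*}
Since $\partial_vf\ge1$, integration along lines parallel to $v$ shows that
\[
\int\chi^2|g_\pm(f)-g(f)|\,dz\le C\norm{g_+-g_-}_{L^1}\le C\hbar^{1+\gamma}.
\]
The lemma follows, because $g_-(A)\le g(A)\le g_+(A)$ and $f=a$ on $\supp\chi$.
\end{proof}

\begin{thm}\label{rough}
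We have $(2\pi\hbar)^d\Tr[(A)_-^\gamma]=\int(a)_-^\gamma\,dz+\cO(\hbar^{1+\gamma})$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{duhamel} to $\pm a$, with $\ell=0$ and $\kappa=0$. By Fourier inversion,
\begin{equation}\label{fc}
 u(A)=\Op(u(a))+\cO(\hbar^{1+\gamma})\qquad\text{for fixed }u\in C_0^\infty(\R).
\end{equation}
Together with Lemma~\ref{product}$(iii)$ this shows that, for $q\in S(1)$,
\begin{equation}\label{ell}
 \Op(q)u(A)=\cO(\hbar^{1+\gamma})\qquad\text{if }a(\supp q)\cap\supp u=\emptyset.
\end{equation}

Let $\Pi=\boldsymbol 1_{(-\infty,0]}(A)$, and let $\theta\in C_0^\infty(\R^{2d})$ be real and equal to $1$ near $K$. Since $a\ge\nu/2$ outside $K$, \eqref{ell} gives $\Op(1-\theta)\Pi=\cO(\hbar^{1+\gamma})$. In particular $\Pi\le2\Pi\Op(\theta)\Pi$, and so by (P4)
\begin{equation}\label{rank}
 \Tr\Pi\le C\hbar^{-d}.
\end{equation}

By compactness there are finitely many $\chi_j$ as in Lemma~\ref{localweyl} with $\sum\chi_j^2=1$ near $\Sigma$. Put $X_j=\Op(\chi_j)$ and $q_0=\theta-\sum\chi_j^2$. Then
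\[
1=\sum_j X_j^2+\Op(q_0)+\Op(1-\theta)+\cO(\hbar^2).
\]
As $g(A)=\Pi g(A)$, the bound \eqref{rank} gives
\begin{equation*}
 \Tr[g(A)]=\sum_j\Tr[X_jg(A)X_j]+\Tr[\Op(q_0)g(A)]+\cO(\hbar^{1+\gamma-d}).
\end{equation*}

The function $q_0$ vanishes near $\Sigma$. By Proposition~\ref{framing}$(i)$ and $(ii)$, $|a|\ge2c$ on its support for some $c>0$. With a smooth cutoff near $0$, write $g=g_1+g_2$, where $g_1\in C_0^\infty(\R)$ and $\supp g_2\subset[-c,0]$. By \eqref{ell} and \eqref{rank}, $\Tr[\Op(q_0)g_2(A)]=\cO(\hbar^{1+\gamma-d})$. By \eqref{fc} and (P4),
\begin{equation*}
 (2\pi\hbar)^d\Tr[\Op(q_0)g_1(A)]=\int q_0g_1(a)\,dz+\cO(\hbar^{1+\gamma}),
\end{equation*}
and here $q_0g_1(a)=q_0g(a)$. Adding the contributions from Lemma~\ref{localweyl}, we obtain the main term $\int\theta g(a)\,dz=\int(a)_-^\gamma\,dz$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
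By \eqref{frame} and Theorem~\ref{rough}, it remains to show that for $a=a^\pm$ the function
\begin{equation*}
 J=(a)_-^\gamma-(a_0)_-^\gamma+\hbar\gamma a_1(a_0)_-^{\gamma-1}
\end{equation*}
has integral $\cO(\hbar^{1+\gamma})$. It vanishes outside $K$. Since $a_0$ is $C^1$ and $\nabla a_0\ne0$ on $\Sigma$, we have $\Vol\{z\in K:|a_0|\le t\}\le Ct$ for all $t>0$. Summing over dyadic ranges of $|a_0|$ gives
\begin{equation}\label{dyadic}
 \gamma\int_{K\cap\{|a_0|\le t\}}|a_0|^{\gamma-1}dz\le Ct^\gamma,\qquad
 (1-\gamma)\int_{K\cap\{|a_0|>t\}}|a_0|^{\gamma-2}dz\le Ct^{\gamma-1},
\end{equation}
where an expression with vanishing prefactor is read as $0$.

On $K$ we have $|a-a_0|\le C_0\hbar$. Where $|a_0|\le2C_0\hbar$, we estimate each term separately:
\[
|J|\le C\hbar^\gamma+C\hbar\gamma|a_0|^{\gamma-1}.
\]
Where $|a_0|>2C_0\hbar$, the numbers $a$ and $a_0$ have the same sign and comparable size. Taylor's formula and Proposition~\ref{framing}$(ii)$ then give
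\begin{equation*}
 |J|\le C\hbar^{1+\gamma}\gamma|a_0|^{\gamma-1}+C\hbar^2\gamma(1-\gamma)|a_0|^{\gamma-2}.
\end{equation*}
By the volume bound and \eqref{dyadic}, both regions contribute $\cO(\hbar^{1+\gamma})$.
\end{proof}

\appendix
\section{Cancellation at infinity}\label{app}

We give the example announced in Remark~\ref{rem.inf}. It is not used in the proof. Let $d=1$, $m=3$ and $B=0$. Choose a smooth $b\ge1$ such that $b^{12}=n$ on $I_n=[2n,2n+1]$ for $n\ge1$, and such that all derivatives of $b^{12}$ of positive order are bounded. Let $c(x)=\sum_{n\ge1}c_0(x-2n)$, where $c_0\in C_0^\infty((0,1))$ is real, non-zero and orthogonal to the polynomials of degree at most $2$. Consider
\begin{equation*}
 \mathcal H[u]=\Big\lVert\sum_{j=0}^3\binom3jb^{6-j}P^ju\Big\rVert^2+\norm u^2+2\int c\,\big(|P^2u|^2-\operatorname{Re}(P^3u\,\overline{Pu})\big)dx.
\end{equation*}
The coefficients are real and bounded below, their derivatives of positive order are bounded, and $a_{33}\ge1$. Moreover $a_0=b^6(p+b)^6+1\ge1$. So the printed hypotheses of all four theorems of \cite{M} hold, and these theorems would give $\Tr[(H)_-^\gamma]=\cO(\hbar^\gamma)$.

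The last term of $\mathcal H[u]$ equals $\hbar^2\int c''|Pu|^2dx$. On $I_n$ write $u=e^{-ibx/\hbar}\varphi(x-2n)$ and $t=\hbar n^{1/12}$. The contribution of $I_n$ is then
\begin{equation}\label{cell}
 t^6\norm{\varphi'''}^2+\norm\varphi^2+\int_0^1c_0''\,|t\varphi+i\hbar^2\varphi'|^2dx,
\end{equation}
with norms in $L^2(0,1)$. The integral vanishes for polynomials $\varphi$ of degree at most $2$. By Poincar\'e's inequality its modulus is therefore at most $Ct^2\norm{\varphi'''}(\norm\varphi+\norm{\varphi'''})$ when $t\ge1$. For fixed $\hbar$ it is thus at most $\frac12t^6\norm{\varphi'''}^2+C_\hbar\norm\varphi^2$ for all large $n$. The same holds for the finitely many remaining $n$ by interpolation. Hence $\mathcal H$ is closable and bounded below, and its Friedrichs extension $H$ exists.

Now fix a real $\varphi\ne0$ in $C_0^\infty(\{c_0''<0\})$. After $c_0$ is multiplied by a large constant, \eqref{cell} is at most $-\norm\varphi^2$ whenever $1\le t\le2$. At least $\hbar^{-12}$ values of $n$ satisfy this condition, and the corresponding functions $u$ have disjoint supports. Hence $\Tr[(H)_-^\gamma]\ge\hbar^{-12}$ for every $\gamma\in[0,1]$.

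\end{document}
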